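\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cusp}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sop}{\mathbf S}
\newcommand{\ida}{\mathfrak a}
\newcommand{\idc}{\mathfrak c}
\newcommand{\T}[1]{{}^t{#1}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imag}{Im}

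\begin{document}

\title{Local spectral equidistribution for Siegel modular forms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kowalski, Saha and Tsimerman on the weighted equidistribution of Satake parameters of Siegel cusp forms of genus $2$ and growing weight $k$. It covers all fundamental discriminants and class group characters, and it improves the error term from $k^{-2/3}L^{1+\varepsilon}$ to $k^{-1}L$. It uses no Bessel models, Macdonald polynomials, Kloosterman sums or Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

For classical cusp forms with harmonic weights, local equidistribution has a very short proof. The normalized Fourier coefficients are Chebyshev polynomials in the Hecke eigenvalues, these polynomials are orthonormal for the Sato--Tate measure, and Poincar\'e series show that they are nearly orthonormal over the family.

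Kowalski, Saha and Tsimerman~\cite{KST} carried this plan out for $\Sp(4,\Z)$, where each step becomes substantial. They pass from Satake parameters to Fourier coefficients through Bessel models and Sugano's formula~\cite{Su}. They identify the limit through the Plancherel formula for the local Bessel model. Finally, they estimate Kitaoka's expansion~\cite{Ki}, in matrix Kloosterman sums and integrals of Bessel functions, uniformly in the weight.

Our goal is to prove their theorem without these tools. Fix a fundamental discriminant $-d<0$ and a character $\Lambda$ of the class group of $\Q(\sqrt{-d})$. For a Hecke eigenform $F$ with spin $L$-function $L(F,s)$, define $u_n(F)$ by
\begin{equation}\label{eq:un}
\sum_{n\geq1}u_n(F)n^{-s}=\frac{L(F,s)}{L(\Lambda,s+\frac12)}.
\end{equation}
The only estimate for the family that we need is the following; the notation is defined in Section~\ref{sec:statement}.

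\begin{theorem}[Quasi-orthogonality]\label{th:ortho}
There is $\kappa_0>0$ such that, for all even $k\geq6$ and all $m,n\geq1$,
$$
\sum_{F\in\cusp_k^*}\omega_k^F\,u_m(F)u_n(F)=\delta_{m,n}+O\bigl(2^{-k}e^{\kappa_0\sqrt{mn}}\bigr).
$$
Both $\kappa_0$ and the implied constant depend only on $d$.
\end{theorem}

By an identity of Andrianov, which we reprove, $u_n(F)$ is given by the Fourier coefficients of $F$ at the multiples $nS$ of matrices $S$ of discriminant $-d$. Theorem~\ref{th:ortho} then follows by taking absolute values in the series that defines a Poincar\'e series, at a well-chosen height.

Two observations make this sufficient. First, although the $u_{p^l}$ span only a small part of the space of polynomials in the Satake parameters, their \emph{pairwise products} span all of it. Thus Sugano's formula is not needed once both indices in the Petersson formula are allowed to vary. Second, Theorem~\ref{th:ortho} is effective until $mn$ is of size $k^2$, and from that point on the required estimate is weaker than the trivial bound. So no cancellation in exponential sums is needed.

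\subsection{Local equidistribution statement}\label{sec:statement}

Throughout, $k$ is even. Let $\cusp_k$ be the space of Siegel cusp forms of weight $k$ for $\Gamma=\Sp(4,\Z)$, and let $\cusp_k^*$ be an orthogonal basis of Hecke eigenforms. We write $F(Z)=\sum_{T>0}a(F,T)e(\Tr TZ)$.

Let $W$ be the group generated by $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a^{-1},b)$. The local component at $p$ of $F\in\cusp_k^*$ is described by its Satake parameters $(a_p(F),b_p(F))$, which define a point of the compact space
$$
\Y_p=\{(a,b)\in\mathbb C^2\,:\,p^{-1/2}\leq|a|,|b|\leq p^{1/2}\}/W.
$$
The tempered subset $\X\subset\Y_p$ is given by $|a|=|b|=1$. We put
$$
x=a+a^{-1},\qquad y=b+b^{-1},\qquad E(t)=E(t;a,b)=(1-xt+t^2)(1-yt+t^2),
$$
so that $L(F,s)=\prod_pE(p^{-s};a_p(F),b_p(F))^{-1}$. The $W$-invariant Laurent polynomials in $(a,b)$ are the symmetric polynomials in $(x,y)$, and \emph{degree} will mean total degree in $(x,y)$. For a finite set of primes $\sop$, let $\Y_\sop=\prod_{p\in\sop}\Y_p$. If $\varphi$ is a function on $\Y_\sop$, then $\varphi(F)$ denotes its value at the parameters of $F$.

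Let $\Cl_d$ be the class group of $\Q(\sqrt{-d})$, let $h$ be its order, and let $w$ be the number of roots of unity in the field. For $c\in\Cl_d$, fix a positive definite semi-integral matrix $S_c$ of determinant $d/4$ in the corresponding class of quadratic forms. The weights of~\cite{KST} are
$$
\omega_k^F=\frac{4c_kd_\Lambda}{wh}\Bigl(\frac d4\Bigr)^{3/2-k}\frac{1}{\langle F,F\rangle}\Bigl|\sum_{c\in\Cl_d}\overline{\Lambda(c)}a(F,S_c)\Bigr|^2,
$$
where $c_k=\frac{\sqrt\pi}{4}(4\pi)^{3-2k}\Gamma(k-\frac32)\Gamma(k-2)$, and where $d_\Lambda=1$ if $\Lambda^2=1$ and $d_\Lambda=2$ otherwise.

We turn to the limiting measures. Write $L(\Lambda,s+\frac12)=\prod_pN_p(p^{-s})^{-1}$, so that
$$
N_p(t)=1-\frac{\lambda_p}{\sqrt p}\,t+\Bigl(\frac{-d}{p}\Bigr)\frac{t^2}{p}=(1-\alpha_pt)(1-\beta_pt),\qquad \lambda_p=\sum_{\Nm\mathfrak p=p}\Lambda(\mathfrak p).
$$
This polynomial is real, and $|\alpha_p|,|\beta_p|\leq p^{-1/2}$. Let $d\sigma(x)=\frac2\pi\sin^2\theta\,d\theta$, with $x=2\cos\theta$ and $0\leq\theta\leq\pi$, be the Sato--Tate measure. The probability Haar measure of $\USp(4)$ induces the measure $\mu$ on $\X$ given by
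$$
\int f\,d\mu=\frac12\iint f(x,y)(x-y)^2\,d\sigma(x)\,d\sigma(y).
$$
We set
\begin{equation}\label{eq:mup}
d\mu_p=\frac{1-\alpha_p\beta_p}{E(\alpha_p)E(\beta_p)}\,d\mu,\qquad \mu_\sop=\bigotimes_{p\in\sop}\mu_p.
\end{equation}
The density is positive, since $\alpha_p$ and $\beta_p$ lie in the open unit disc and are either real or conjugate. These are the measures of~\cite{KST}. Indeed, $\alpha_p\beta_p=(\frac{-d}{p})\frac1p$, and $(1-x\alpha_p+\alpha_p^2)(1-x\beta_p+\beta_p^2)$ equals
$$
\Bigl(1+\frac1p\Bigr)^2-\frac{x^2}{p},\qquad
\Bigl(1-\frac1p\Bigr)^2+\frac1p\bigl(x\sqrt p-\lambda_p\bigr)\Bigl(\frac{x}{\sqrt p}-\lambda_p\Bigr),\qquad
1-\frac{\lambda_px}{\sqrt p}+\frac1p
$$
for $p$ inert, split and ramified respectively. Hence $E(\alpha_p)E(\beta_p)$ is the function called $\Delta_p$ there.

\begin{theorem}[Local equidistribution and independence]\label{th:main}
Let $\sop$ be a finite set of primes.

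\emph{(1)} For every continuous function $\varphi$ on $\Y_\sop$, we have
$$
\sum_{F\in\cusp_k^*}\omega_k^F\varphi(F)\longrightarrow\int\varphi\,d\mu_\sop
$$
as $k\to+\infty$ over even integers. If $\varphi=\prod_{p\in\sop}\varphi_p$, the limit is $\prod_{p\in\sop}\int\varphi_p\,d\mu_p$.

\emph{(2)} Let $\varphi=\prod_{p\in\sop}\varphi_p$, where $\varphi_p$ is a $W$-invariant Laurent polynomial of degree at most $d_p$. Let $L=\prod_{p\in\sop}p^{d_p}$, and let $\|\varphi\|_\infty$ be the maximum of $|\varphi|$ on the tempered set $\X^\sop$. Then
\begin{equation}\label{eq:main}
\sum_{F\in\cusp_k^*}\omega_k^F\varphi(F)-\int\varphi\,d\mu_\sop
\ll\min\bigl(2^{-k}e^{\kappa\sqrt L},\sqrt L\bigr)\|\varphi\|_\infty
\ll\frac Lk\|\varphi\|_\infty,
\end{equation}
where $\kappa>0$ and the implied constants depend only on $d$.
\end{theorem}

This contains the main theorem of~\cite{KST}, in which the error term is $O(k^{-2/3}L^{1+\varepsilon}\|\varphi\|_\infty)$.

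\begin{remark}[Related results]
Dickson~\cite{Di} extended the method of~\cite{KST} to varying level. Knightly and Li~\cite{KL} avoid Sugano's formula by inserting Hecke operators in a relative trace formula for $\GSp(2n)$. Their theorem concerns fixed weight and growing level, and it does not give the limiting measure explicitly. Tsuzuki~\cite{Ts} proves a variant in which the weights carry an additional central $L$-value.
\end{remark}

\begin{remark}[Sources of the argument]
Blomer~\cite{Bl} combined Andrianov's identity with Kitaoka's formula to compute moments of spin $L$-functions. The closest precedent for our first observation is due to Zhao~\cite[Lemma 2.1]{Zh}. For $d=4$, he writes four particular power sums of the local parameters as quadratic expressions in the $u_{p^l}$, and averages them with Kitaoka's formula to study low-lying zeros. Proposition~\ref{pr:poly} gives such an expression for every polynomial. It rests on the rank two case of the classical Cauchy identity for symplectic characters (see~\cite[Ch.~VII]{We}).

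The idea of proving orthogonality directly from the definition of the Poincar\'e series, by bounding $|\det(CZ+D)|$ from below, comes from a separate note of Kowalski, Saha and Tsimerman~\cite{KSTn}, where it is qualitative. A lower bound like that of Lemma~\ref{lm:geom}\,(1) appears in work of Anamby and Das~\cite{AD}, and Das~\cite{Da} gives a quantitative form of the argument in any genus. What we add is the choice of a height proportional to $\sqrt{m/n}$, together with an average over the imaginary part that bounds the remaining series.
\end{remark}

The paper is organized as follows. Section~\ref{sec:alg} contains the algebra: the properties of the polynomials behind $u_n(F)$, and their relation to Fourier coefficients. Theorem~\ref{th:ortho} is proved in Section~\ref{sec:poincare}, and Theorem~\ref{th:main} in Section~\ref{sec:equi}.

\subsection{Notation and standard facts}

Points of the Siegel upper half-space $\HH_2$ are written $Z=X+iY$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ we put $j(g,Z)=\det(CZ+D)$. The invariant measure is $(\det Y)^{-3}dX\,dY$, and $\langle F,G\rangle=\int_{\Gamma\backslash\HH_2}F\overline G(\det Y)^{k-3}dX\,dY$. We set $a(F,T)=0$ if $T$ is not semi-integral. Dirichlet series are treated formally. Implied constants depend at most on $d$.

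We quote the following foundational facts.

\begin{enumerate}
\item[(A)] \emph{Hecke operators} (\cite{Sh}, \cite[Ch.~1]{An}; see~\cite{AS} for the adelic dictionary). Let
$$
T(n)F(Z)=n^{2k-3}\sum_gj(g,Z)^{-k}F(gZ),
$$
where $g$ runs over the integral symplectic similitudes of multiplier $n$, modulo $\Gamma$ on the left. These operators are self-adjoint. If $F$ is an eigenform and $T(n)F=n^{k-3/2}\lambda_F(n)F$, then $L(F,s)=\zeta(2s+1)\sum_n\lambda_F(n)n^{-s}$. In particular, the Euler factors of $L(F,s)$ have real coefficients.

\item[(B)] \emph{Unitarity} (\cite[Prop.~3.1]{PS}). We have $p^{-1/2}\leq|a_p(F)|,|b_p(F)|\leq p^{1/2}$. As in~\cite{KST}, this local bound is already needed to state the theorem. The Ramanujan conjecture is not used.

\item[(C)] \emph{Poincar\'e series} (\cite[\S6, in particular p.~90]{Kl}). Let $\Gamma_\infty\subset\Gamma$ be the group of translations. For $k\geq6$ and semi-integral $Q>0$, the series
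$$
P_{k,Q}(Z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}j(\gamma,Z)^{-k}e(\Tr(Q\,\gamma Z))
$$
converges absolutely and locally uniformly to an element of $\cusp_k$. For $F\in\cusp_k$ we have $\langle F,P_{k,Q}\rangle=8c_k(\det Q)^{3/2-k}a(F,Q)$.

\item[(D)] \emph{Forms and ideals} (\cite[\S7]{Co}). The matrix $S_c$ represents the primitive form $\Nm(z)/\Nm\idc$ on an ideal $\idc$ in the class $c$. A lattice in $\Q(\sqrt{-d})$ is a fractional ideal if and only if its norm form, scaled to have discriminant $-d$, is integral. The number of $U\in\GL(2,\Z)$ with $\T US_cU=S_{c'}$ is $w(\delta_{c',c}+\delta_{c',c^{-1}})$.
\end{enumerate}

\section{Satake parameters and Fourier coefficients}\label{sec:alg}

\subsection{A family of orthonormal polynomials}

For a prime $p$, define real symmetric polynomials $u_{p,l}$ in $(x,y)$ by
$$
\sum_{l\geq0}u_{p,l}\,t^l=\frac{N_p(t)}{E(t)}.
$$
For $n=\prod_{p\in\sop}p^{l_p}$, let $u_n=\prod_{p\in\sop}u_{p,l_p}$, a function on $\Y_\sop$. Its value at $F$ is the number $u_n(F)$ of~\eqref{eq:un}, which is real by (A).

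\begin{proposition}\label{pr:poly}
\emph{(1)} We have $\int u_{p,l}u_{p,m}\,d\mu_p=\delta_{l,m}$. In particular, $\mu_p$ is a probability measure.

\emph{(2)} Every symmetric polynomial $\varphi_p$ of degree at most $d_p$ can be written
$$
\varphi_p=\sum_{l+m\leq d_p}c_p(l,m)\,u_{p,l}u_{p,m},\qquad\text{with}\quad\sum_{l,m}|c_p(l,m)|\leq p^{12d_p}\|\varphi_p\|_\infty.
$$
\end{proposition}

\begin{proof}
Put $q_x(t)=1-xt+t^2$. The Chebyshev polynomials $U_i$, defined by $\sum_iU_i(x)t^i=1/q_x(t)$, have degree $i$ and are orthonormal for $\sigma$. Hence the polynomials
$$
\chi_{i,j}=\frac{U_i(x)U_j(y)-U_j(x)U_i(y)}{x-y}=-\chi_{j,i}
$$
with $i>j\geq0$ are orthonormal for $\mu$. From the identity
$$
q_y(s)q_x(t)-q_x(s)q_y(t)=(x-y)(s-t)(1-st)
$$
we get
\begin{equation}\label{eq:cauchy}
\sum_{i,j\geq0}\chi_{i,j}\,s^it^j=\frac{(s-t)(1-st)}{E(s)E(t)}.
\end{equation}
For $|s|,|t|<1$, the series converges uniformly on $\X$. Both statements follow from this formula.

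(1) Write $\alpha,\beta$ for $\alpha_p,\beta_p$. Dividing~\eqref{eq:cauchy} by $s-t$ and setting $(s,t)=(\alpha,\beta)$ gives the expansion of the density~\eqref{eq:mup} in the orthonormal system $(\chi_{i,j})_{i>j}$. We read off
$$
\int\chi_{i,j}\,d\mu_p=\frac{\alpha^i\beta^j-\alpha^j\beta^i}{\alpha-\beta},
$$
first for $i>j$ and then for all $i,j$ by antisymmetry. If $\alpha=\beta$, such quotients are understood as limits. Now multiply by $s^it^j$, sum, and use~\eqref{eq:cauchy} again:
$$
\int\frac{(s-t)(1-st)}{E(s)E(t)}\,d\mu_p
=\frac1{\alpha-\beta}\Bigl(\frac1{(1-\alpha s)(1-\beta t)}-\frac1{(1-\beta s)(1-\alpha t)}\Bigr)
=\frac{s-t}{N_p(s)N_p(t)}.
$$
Therefore
$$
\int\frac{N_p(s)}{E(s)}\frac{N_p(t)}{E(t)}\,d\mu_p=\frac1{1-st},
$$
and we compare the coefficients of $s^lt^m$.

(2) Since $u_{p,0}=1$, we may assume $d_p\geq1$. The polynomial $(x-y)\varphi_p$ is antisymmetric of degree at most $d_p+1$. Expanding it in the products $U_i(x)U_j(y)$ shows that $\varphi_p$ is a combination of the $\chi_{i,j}$ with $i>j$ and $i+j\leq d_p+1$. There are at most $(d_p+1)^2$ terms. By orthonormality, each coefficient has modulus at most $\|\varphi_p\|_\infty$.

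Next, rewrite~\eqref{eq:cauchy} as
$$
\sum_{i,j}\chi_{i,j}\,s^it^j=\frac{(s-t)(1-st)}{N_p(s)N_p(t)}\sum_{l,m}u_{p,l}u_{p,m}\,s^lt^m.
$$
The fraction is a power series without constant term, and the moduli of its coefficients sum to at most $4(1-2^{-1/2})^{-4}<2^{10}$. So $\chi_{i,j}$ is a combination of the $u_{p,l}u_{p,m}$ with $l+m\leq i+j-1$, with coefficients whose moduli sum to at most $2^{10}$. It remains to note that $2^{10}(d_p+1)^2\leq p^{12d_p}$.
\end{proof}

\subsection{The key relation}

For $F\in\cusp_k^*$ and $n\geq1$, put
$$
A_F(n)=n^{3/2-k}\sum_{c\in\Cl_d}\overline{\Lambda(c)}\,a(F,nS_c).
$$
The next result is the case of a fundamental discriminant in~\cite[Th.~2.4.1]{An}. We include the classical computation, which starts from the definition of $T(n)$.

\begin{proposition}[Andrianov]\label{pr:key}
We have $A_F(n)=u_n(F)A_F(1)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
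The cosets in (A) have block triangular representatives
$$
g=\begin{pmatrix}n\,\T D^{-1}&VD\\0&D\end{pmatrix},\qquad gZ=n\,\T D^{-1}ZD^{-1}+V.
$$
Here we take one matrix $D$ with row lattice $M$ for each lattice $n\Z^2\subset M\subset\Z^2$, and $V$ runs over the rational symmetric matrices with $VD$ integral, modulo the integral ones. Comparing Fourier coefficients at $S_c$ gives
\begin{equation}\label{eq:hecke}
n^{k-3/2}\lambda_F(n)a(F,S_c)=n^{2k-3}\sum_M[\Z^2:M]^{-k}a(F,T_M)\sum_Ve(\Tr T_MV),
\end{equation}
where $T_M=n^{-1}DS_c\T D$. If $q$ is the quadratic form with matrix $S_c$, then $T_M$ is the matrix of $q/n$ on $M$.

Fix $M$. Its term does not depend on the choice of bases of $\Z^2$ and $M$, so we may take $D=\diag(r,rt)$ with $rt\mid n$. In this basis write $q(\xi_1,\xi_2)=q_1\xi_1^2+q_2\xi_1\xi_2+q_3\xi_2^2$. The conditions on $V$ are $v_{11},v_{12}\in r^{-1}\Z$ and $v_{22}\in(rt)^{-1}\Z$, so there are $r^3t$ classes. Moreover,
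$$
\Tr T_MV=n^{-1}\bigl(r^2q_1v_{11}+r^2tq_2v_{12}+r^2t^2q_3v_{22}\bigr).
$$
The term of $M$ vanishes unless this is an integer for all such $V$, that is, unless $n$ divides $rq_1$, $rtq_2$ and $rtq_3$. Since $q$ is primitive and $rt\mid n$, this means that $n=rt$ and $t\mid q_1$. Equivalently, $n=rt$ and $M=rM'$, where $\Z^2/M'$ is cyclic of order $t$ and $q/t$ is integral on $M'$. In that case the factor multiplying $a(F,T_M)$ in~\eqref{eq:hecke} is $n^{2k-3}(r^2t)^{-k}r^3t=t^{k-2}$.

Identify $(\Z^2,q)$ with $(\idc,\Nm(z)/\Nm\idc)$. The form $q/t$ on $M'$ has discriminant $-d$. By (D), it is integral exactly when $M'=\ida\idc$ for an integral ideal $\ida$ of norm $t$. The quotient $\idc/\ida\idc$ is cyclic exactly when $\ida$ is \emph{primitive}, that is, divisible by no rational prime. Thus
$$
n^{k-3/2}\lambda_F(n)a(F,S_c)=\sum_{rt=n}t^{k-2}\sum_{\substack{\ida\text{ primitive}\\ \Nm\ida=t}}a(F,rS_{c[\ida]}).
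$$
Multiplying by $\overline{\Lambda(c)}$ and summing over $c$, we obtain
$$
\lambda_F(n)A_F(1)=\sum_{rt=n}A_F(r)\,t^{-1/2}\sum_{\substack{\ida\text{ primitive}\\ \Nm\ida=t}}\Lambda(\ida).
$$
Every non-zero integral ideal is uniquely a positive integer times a primitive ideal. So, on forming Dirichlet series and multiplying by $\zeta(2s+1)$, we get
$$
L(F,s)A_F(1)=L(\Lambda,s+\tfrac12)\sum_{n\geq1}A_F(n)n^{-s}.
$$
In view of~\eqref{eq:un}, this is the claim.
\end{proof}

\section{Poincar\'e series and orthogonality}\label{sec:poincare}

\subsection{Fourier coefficients of Poincar\'e series}

\begin{proposition}[Asymptotic orthogonality]\label{pr:poincare}
There is $\kappa_0>0$, depending only on $d$, such that for even $k\geq6$, for $1\leq m\leq n$ and for $c,c'\in\Cl_d$, we have
$$
\Bigl(\frac mn\Bigr)^{k-3/2}a(P_{k,mS_c},nS_{c'})=w\,\delta_{m,n}(\delta_{c',c}+\delta_{c',c^{-1}})+O\bigl(2^{-k}e^{\kappa_0\sqrt{mn}}\bigr).
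$$
\end{proposition}

We will compute the Fourier coefficient as an average over the set
$$
\Omega=\{X+iY\in\HH_2\,:\,0\leq X_{ij}<1,\ \ \eta I<Y<2\eta I\},
$$
where $0<\eta\leq2$ is a parameter. The Euclidean volume of $\Omega$ is a constant times $\eta^3$.

\begin{lemma}\label{lm:geom}
\emph{(1)} If $Z\in\Omega$ and $\gamma\in\Gamma$ has lower left block $C\neq0$, then $|j(\gamma,Z)|\geq\eta^2/2$.

\emph{(2)} Uniformly for $Q=mS_c$ with $m\geq1$, we have
$$
\int_\Omega\ \sum_{\gamma\in\Gamma_\infty\backslash\Gamma}|j(\gamma,Z)|^{-6}\,|e(\Tr(Q\,\gamma Z))|\,dX\,dY\ll\eta^{-16}.
$$
\end{lemma}

\begin{proof}
(1) Recall that $C\,\T D$ is symmetric. If $\det C\neq0$, then $H=Y^{-1/2}(X+C^{-1}D)Y^{-1/2}$ is real and symmetric, so
$$
|j(\gamma,Z)|=|\det C|\,(\det Y)\,|\det(H+iI)|\geq\det Y\geq\eta^2.
$$
If $C$ has rank one, we multiply $(C\ D)$ on the left by an element of $\SL(2,\Z)$ to make the second row of $C$ vanish. The first row $v$ of $C$ and the second row $v'$ of $D$ are then non-zero integral vectors. They are orthogonal, by the symmetry of $C\,\T D$. Hence
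$$
|\Imag j(\gamma,Z)|=\Bigl|\det\begin{pmatrix}vY\\v'\end{pmatrix}\Bigr|=\frac{|v'|}{|v|}\,vY\,\T v\geq|v|\,|v'|\,\eta\geq\eta\geq\frac{\eta^2}2.
$$

(2) Since $\det\Imag(\gamma Z)=|j(\gamma,Z)|^{-2}\det Y$ and $(\det Y)^{-3}dX\,dY$ is invariant, $|j(\gamma,Z)|^{-6}$ is the Euclidean Jacobian of $Z\mapsto\gamma Z$. The integral is therefore
$$
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\int_{\gamma\Omega}e^{-2\pi\Tr QY}dX\,dY
=\int_{\Gamma_\infty\backslash\HH_2}\#\{\gamma\in\Gamma:Z\in\gamma\Omega\}\,e^{-2\pi\Tr QY}dX\,dY.
$$
We have $\int_{Y>0}e^{-2\pi\Tr QY}dY\leq\int_{Y>0}e^{-2\pi\Tr S_cY}dY\ll1$. So it is enough to show that $\gamma\Omega$ meets $\Omega$ for only $O(\eta^{-16})$ elements $\gamma\in\Gamma$.

For $Z\in\Omega$, the symplectic matrix
$$
g_Z=\begin{pmatrix}Y^{1/2}&XY^{-1/2}\\0&Y^{-1/2}\end{pmatrix}
$$
maps $iI$ to $Z$, and the entries of $g_Z^{\pm1}$ are $O(\eta^{-1/2})$. If $\gamma Z=Z'$ with $Z,Z'\in\Omega$, then $g_{Z'}^{-1}\gamma g_Z$ fixes $iI$, so it is an orthogonal matrix. Hence each of the sixteen integer entries of $\gamma$ is $O(\eta^{-1})$.
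\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:poincare}]
Let $Q=mS_c$ and $T=nS_{c'}$. The usual integral over $X$ gives the Fourier coefficient for every fixed $Y$. Averaging over $Y$, we have
$$
a(P_{k,Q},T)=\frac1{\vol\Omega}\int_\Omega P_{k,Q}(Z)\,e(-\Tr TZ)\,dX\,dY.
$$
The cosets with $C=0$ are represented by $\diag(U,\T U^{-1})$ with $U\in\GL(2,\Z)$. As $k$ is even, they contribute the number of $U$ with $\T UQU=T$. This is zero unless $m=n$, as we see from the determinants, and (D) then gives the main term.

For the other cosets, Lemma~\ref{lm:geom}\,(1) gives $|j(\gamma,Z)|^{-k}\leq(\eta^2/2)^{6-k}|j(\gamma,Z)|^{-6}$ on $\Omega$. Also $|e(-\Tr TZ)|\leq e^{4\pi\eta\Tr T}$ on $\Omega$. By Lemma~\ref{lm:geom}\,(2), these cosets contribute
$$
\ll\eta^{-19}\,(\eta^2/2)^{6-k}\,e^{4\pi\eta n\Tr S_{c'}}.
$$
We choose $\eta=2\sqrt{m/n}$, so that $\eta^2/2=2m/n$ and $\eta n=2\sqrt{mn}$. After multiplication by $(m/n)^{k-3/2}$, the contribution is
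$$
\ll2^{-k}\,(n/m)^5\,e^{8\pi\sqrt{mn}\,\Tr S_{c'}}.
$$
Since $(n/m)^5\ll e^{\sqrt{mn}}$, we may take $\kappa_0=1+8\pi\max_c\Tr S_c$.
\end{proof}

\subsection{The quasi-orthogonality relation}

\begin{proof}[Proof of Theorem~\ref{th:ortho}]
By symmetry, we may assume $m\leq n$. Expanding $P_{k,Q}$ in the basis $\cusp_k^*$ and using (C), we find
$$
a(P_{k,Q},T)=8c_k(\det Q)^{3/2-k}\sum_{F\in\cusp_k^*}\frac{\overline{a(F,Q)}\,a(F,T)}{\langle F,F\rangle}.
$$
Since $u_m(F)$ is real, Proposition~\ref{pr:key} gives $|A_F(1)|^2u_m(F)u_n(F)=\overline{A_F(m)}A_F(n)$. Using $\det(mS_c)=m^2d/4$, we deduce
$$
\sum_{F\in\cusp_k^*}\omega_k^Fu_m(F)u_n(F)
=\frac{d_\Lambda}{2wh}\sum_{c,c'\in\Cl_d}\Lambda(c)\overline{\Lambda(c')}\,\Bigl(\frac mn\Bigr)^{k-3/2}a(P_{k,mS_c},nS_{c'}).
$$
We now apply Proposition~\ref{pr:poincare}. The error term is as stated, and the main term is
$$
\delta_{m,n}\,\frac{d_\Lambda}{2h}\sum_{c\in\Cl_d}\bigl(1+\Lambda(c)^2\bigr)=\delta_{m,n},
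$$
by the definition of $d_\Lambda$.
\end{proof}

Taking $m=n=1$, we see that the total mass is bounded:
\begin{equation}\label{eq:mass}
\sum_{F\in\cusp_k^*}\omega_k^F=1+O(2^{-k}).
\end{equation}

\section{Local equidistribution}\label{sec:equi}

\subsection{The trivial bound}

For large $L$ we only need to control a polynomial on $\Y_p$ by its values on $\X$. This is an inequality of Bernstein--Walsh type.

\begin{lemma}\label{lm:trivial}
If $\varphi_p$ is a $W$-invariant Laurent polynomial of degree at most $d_p$, then $|\varphi_p|\leq p^{d_p/2}\|\varphi_p\|_\infty$ on $\Y_p$.
\end{lemma}

\begin{proof}
Apply the maximum principle in each of the variables $a$ and $b$, and use the invariance under $W$. The maximum of $|\varphi_p|$ on $\Y_p$ is then seen to be attained at a point $(p^{-1/2}a_0,p^{-1/2}b_0)$ with $|a_0|=|b_0|=1$. Every monomial $a^ib^j$ in $\varphi_p$ has $|i|+|j|\leq d_p$, so $z^{d_p}\varphi_p(za_0,zb_0)$ is a polynomial in $z$. Its modulus is at most $\|\varphi_p\|_\infty$ on the unit circle, and hence also at $z=p^{-1/2}$.
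\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with (2). Let $R$ be the left-hand side of~\eqref{eq:main}. If $k<6$, then $\cusp_k=0$ and $|R|\leq\|\varphi\|_\infty$, so we may assume $k\geq6$.

Multiplying the expansions of Proposition~\ref{pr:poly}\,(2) over $p\in\sop$, we get
$$
\varphi=\sum_{mn\mid L}c(m,n)\,u_mu_n,\qquad\sum_{m,n}|c(m,n)|\leq L^{12}\|\varphi\|_\infty.
$$
By Proposition~\ref{pr:poly}\,(1), we have $\int u_mu_n\,d\mu_\sop=\delta_{m,n}$. Theorem~\ref{th:ortho} therefore gives
$$
R=\sum_{mn\mid L}c(m,n)\Bigl(\sum_{F\in\cusp_k^*}\omega_k^Fu_m(F)u_n(F)-\delta_{m,n}\Bigr)
\ll L^{12}\,2^{-k}e^{\kappa_0\sqrt L}\|\varphi\|_\infty
\ll2^{-k}e^{\kappa\sqrt L}\|\varphi\|_\infty,
$$
with $\kappa=\kappa_0+1$. On the other hand, (B) and Lemma~\ref{lm:trivial} give $|\varphi(F)|\leq\sqrt L\,\|\varphi\|_\infty$ for every $F$. The weights are non-negative, so~\eqref{eq:mass} yields $R\ll\sqrt L\,\|\varphi\|_\infty$. This proves the first bound in~\eqref{eq:main}.

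If $\kappa\sqrt L\leq k/2$, then $2^{-k}e^{\kappa\sqrt L}\leq(\sqrt e/2)^k\ll1/k\leq L/k$. Otherwise $\sqrt L<2\kappa L/k$. This proves the second bound.

For (1), let $K\subset\Y_\sop$ be the compact set on which $x+y$ and $xy$ are real at every $p\in\sop$. It contains the support $\X^\sop$ of $\mu_\sop$. It also contains the parameters of every $F$, by (A), because $E(t)=1-(x+y)t+(2+xy)t^2-\cdots$. The functions $x+y$ and $xy$, taken at all $p\in\sop$, are real on $K$ and separate its points. By the Stone--Weierstrass theorem, the polynomials in them are dense in $C(K)$.

Each such polynomial is a finite sum of product functions as in (2), so (1) holds for it. Since the total masses are bounded by~\eqref{eq:mass}, uniform approximation on $K$ gives (1) for every continuous $\varphi$. The last assertion of (1) holds because $\mu_\sop$ is a product measure.
\end{proof}

\begin{remark}
The restriction to $K$ is necessary in the last step. Laurent polynomials are holomorphic, so they are not dense in the space of continuous functions on all of $\Y_\sop$.
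\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} P. Anamby and S. Das, \emph{Jacobi forms, Saito--Kurokawa lifts, their pullbacks and sup-norms on average}, arXiv:2206.02192.

\bibitem{An} A. N. Andrianov, \emph{Euler products corresponding to Siegel modular forms of genus $2$}, Russian Math. Surveys 29 (1974), no.~3, 45--116.

\bibitem{AS} M. Asgari and R. Schmidt, \emph{Siegel modular forms and representations}, Manuscripta Math. 104 (2001), 173--200.

\bibitem{Bl} V. Blomer, \emph{Spectral summation formula for $\GSp(4)$ and moments of spinor $L$-functions}, J. Eur. Math. Soc. 21 (2019); arXiv:1602.00780.

\bibitem{Co} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{Da} S. Das, \emph{$L^\infty$-sizes of the spaces Siegel cusp forms of degree $n$ via Poincar\'e series}, arXiv:2406.19335.

\bibitem{Di} M. J. Dickson, \emph{Local spectral equidistribution for degree $2$ Siegel modular forms in level and weight aspects}, arXiv:1312.5584.

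\bibitem{Ki} Y. Kitaoka, \emph{Fourier coefficients of Siegel cusp forms of degree two}, Nagoya Math. J. 93 (1984), 149--171.

\bibitem{Kl} H. Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge Studies in Advanced Mathematics 20, Cambridge University Press, 1990.

\bibitem{KL} A. Knightly and C. Li, \emph{On the distribution of Satake parameters for Siegel modular forms}, Doc. Math. 24 (2019); arXiv:1605.03792.

\bibitem{KSTn} E. Kowalski, A. Saha and J. Tsimerman, \emph{A note on Fourier coefficients of Poincar\'e series}, Mathematika 57 (2011), 31--40; arXiv:1008.2288.

\bibitem{KST} E. Kowalski, A. Saha and J. Tsimerman, \emph{Local spectral equidistribution for Siegel modular forms and applications}, Compos. Math. 148 (2012), 335--384; arXiv:1010.3648.

\bibitem{PS} A. Pitale and R. Schmidt, \emph{Ramanujan-type results for Siegel cusp forms of degree $2$}, J. Ramanujan Math. Soc. 24 (2009), 87--111.

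\bibitem{Sh} G. Shimura, \emph{On modular correspondences for $Sp(n,\Z)$ and their congruence relations}, Proc. Nat. Acad. Sci. U.S.A. 49 (1963), 824--828.

\bibitem{Su} T. Sugano, \emph{On holomorphic cusp forms on quaternion unitary groups of degree $2$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985), 521--568.

\bibitem{Ts} M. Tsuzuki, \emph{Weighted equidistribution theorem for Siegel modular forms of degree $2$}, arXiv:2001.02859.

\bibitem{We} H. Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\bibitem{Zh} S. Zhao, \emph{Weighted low-lying zeros of $L$-functions attached to Siegel modular forms}, arXiv:2403.19687.

\end{thebibliography}

\end{document}
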